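\documentclass[12pt,a4paper]{scrartcl}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\inn}[1]{\langle #1 \rangle}
\renewcommand{\epsilon}{\varepsilon}

\title{Low Energy States with an Area Law for Arbitrary Local Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

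\begin{document}

\maketitle

\begin{abstract}
We consider a quantum spin system with bounded interactions of finite range in a box of $\Z^D$, together with an arbitrary set $A$ of sites. Nothing is assumed about the spectral gap, the degeneracy or the density of states. We show that for every $\epsilon>0$ there is a state whose energy exceeds the ground state energy by at most $\epsilon|\partial A|$ and whose Schmidt rank across $\partial A$ is at most $\exp(C_\epsilon|\partial A|)$. The constant is independent of the system size and is of order $\epsilon^{-2}$ up to logarithms, and of order $\epsilon^{-1}$ up to logarithms for an interval in a chain. Equivalently, the local marginals of any state can be reproduced with total error $\epsilon|\partial A|$ by a mixture of states which obey this area law.
\end{abstract}

\section{Introduction}

The area law is the statement that, at low energy, the entanglement between a region and its complement is proportional to the boundary of the region and not to its volume. It is the usual explanation for the success of tensor network methods, see \cite{ECP10} for a review. The first general proof was given by Hastings \cite{Has07} for unique gapped ground states of spin chains. Arad, Landau and Vazirani \cite{ALV12}, and the same authors with Kitaev \cite{AKLV13}, then developed the method of approximate ground space projections, which gives an entropy bound that is almost linear in the inverse gap. The method was extended to degenerate ground spaces in \cite{ALVV17,Abr20,AFJ23} and to locally gapped frustration-free systems in two dimensions in \cite{AAG22}. A proof for general unique gapped ground states in two dimensions has appeared in the recent preprint \cite{Ope26}.

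Without a gap the area law for the ground state is false. There are chains whose ground state entropy grows like a power of their length \cite{Ira10,GH10}. For this reason, results on gapless systems replace the gap by another hypothesis. Masanes \cite{Mas09} assumes a bound on the density of states, Brand\~ao and Cramer \cite{BC15} a bound on the specific heat, and \cite{ALVV17} treats chains with few low lying eigenvalues. For bounds in terms of thermal entropies see also \cite{GA26}. No spectral hypothesis is needed for Gibbs states \cite{WVHC08,KAA21,BCP26}, nor for approximations with a fixed error per site \cite{Hua19,DB19}. In these two situations, however, the energy may lie above the ground state energy by an amount proportional to the volume.

The energy scale which belongs to the entanglement of a region $A$ is the size of its boundary. Indeed, switching off the interactions across $\partial A$ produces an unentangled state with excess energy $O(|\partial A|)$. The question is whether this surface energy can be made arbitrarily small at the price of an area law, or whether a Hamiltonian can enforce a volume law on all states below a fixed surface energy. To our knowledge this was open even for chains. If only the interaction across the cut is assumed to be local, then Aharonov, Harrow, Landau, Nagaj, Szegedy and Vazirani \cite{AHL+14} have shown that a single bond can enforce an arbitrary amount of entanglement.

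In this paper we answer the question for every finite range Hamiltonian, in every dimension and for every region: the surface energy can be reduced to $\epsilon|\partial A|$ with $C_\epsilon|\partial A|$ units of entanglement. The proof halves the entanglement repeatedly, starting from an exact ground state, and shows that the energies lost in the individual steps are summable. The selection of a product vector in each step goes back to \cite{ALV12}. The spectral truncation and the rank bound for polynomials of a Hamiltonian follow \cite{AKLV13}, and the use of polynomials on short slices of imaginary time follows \cite{KAA21}. We prove these tools in the form in which we need them.

After fixing the setting in Section~\ref{sec:model} we state the theorems in Section~\ref{sec:main} and explain their proofs in Section~\ref{sec:outline}. Section~\ref{sec:decomp} contains the geometric constructions. The two halves of a single step, a bound on the Schmidt rank and a bound on the energy, are found in Sections~\ref{sec:rank} and \ref{sec:energy}. The steps are added up in Section~\ref{sec:iteration}. Two appendices supply standard estimates.

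\section{Model}
\label{sec:model}

We fix integers $D\ge1$, $d\ge2$ and $R\ge1$. Throughout, $C$ denotes a finite constant which depends only on these three numbers and may change from line to line. Let
\[
\Lambda=\prod_{i=1}^D\{1,\dots,L_i\},\qquad \HH=\bigotimes_{x\in\Lambda}\C^d ,
\]
with arbitrary $L_i\in\N$. Let $\XX$ be the family of nonempty subsets of $\Lambda$ of $\ell^1$-diameter at most $R$. There is an integer $\kappa=\kappa(D,R)\ge1$ such that every $X\in\XX$ has at most $\kappa$ sites and every site lies in at most $\kappa$ members of $\XX$. By a \emph{local Hamiltonian} we mean an operator
\begin{equation}\label{eq:H}
H=\sum_{X\in\XX}h_X,\qquad h_X=h_X^*,\quad \|h_X\|\le1,
\end{equation}
where the \emph{term} $h_X$ acts only on the sites of $X$. We write $E$ for the smallest eigenvalue of $H$, and $\inn{G}_\xi=\inn{\xi,G\xi}/\|\xi\|^2$ for an operator $G$ and a vector $\xi\neq0$.

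Let $A$ be a nonempty proper subset of $\Lambda$. Its boundary $\partial A$ is the set of nearest neighbor bonds of $\Lambda$ with exactly one endpoint in $A$, and we abbreviate
\[
N:=|\partial A|\ge1 .
\]
For $B\subset\Lambda$ let $\rk_B\psi$ be the Schmidt rank of $\psi\in\HH$ with respect to the bipartition $B$, $\Lambda\setminus B$. Its logarithm bounds the entanglement entropy of $B$, and all R\'enyi entropies as well. An operator \emph{factorizes over $B$} if it is the tensor product of an operator on $B$ and an operator on $\Lambda\setminus B$.

\begin{lemma}\label{lem:rk}
The following holds.
\begin{enumerate}[(i)]
\item $\rk_A(\psi+\psi')\le\rk_A\psi+\rk_A\psi'$.
\item $\rk_B\psi\le d^{|A\triangle B|}\rk_A\psi$.
\item If $T$ factorizes over $B$, then $\rk_A(T\psi)\le d^{2|A\triangle B|}\rk_A\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is clear. Expanding in a basis of one site shows that moving this site to the other side increases the rank at most by the factor $d$. This gives (ii). Since $T$ does not increase $\rk_B$, two applications of (ii) give (iii).
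\end{proof}

The object of our study is the smallest excess energy that is possible with a given amount of entanglement,
\begin{equation}\label{eq:defE}
\EE(S):=\min\{\inn{H}_\psi-E:\ \|\psi\|=1,\ \rk_A\psi\le e^S\},\qquad S\ge0 .
\end{equation}
The minimum exists because it is taken over a compact set.

\begin{lemma}\label{lem:E}
The function $\EE$ is nonincreasing, it vanishes for $S\ge|\Lambda|\log d$, and $\EE(0)\le CN$.
\end{lemma}
\begin{proof}
Only the last claim needs an argument. A set $X\in\XX$ which meets both $A$ and its complement lies within distance $R$ of a bond in $\partial A$, so there are at most $CN$ such sets. The sum of the other terms has a ground state with $\rk_A=1$, which we use as a trial state.
\end{proof}

\section{Statement of Main Results}
\label{sec:main}

Our first result is an area law without any logarithmic correction in the size of the region.

\begin{thm}\label{thm:main}
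There is a constant $C=C(D,d,R)$ with the following property. For every box $\Lambda$, every local Hamiltonian $H$, every nonempty proper subset $A\subset\Lambda$ and every $\epsilon\in(0,1]$ there is a unit vector $\psi$ with
\begin{equation}\label{eq:main}
\inn{H}_\psi\le E+\epsilon|\partial A|,\qquad
\log\rk_A\psi\le C\,\frac{\log^2(2/\epsilon)}{\epsilon^2}\,|\partial A| .
\end{equation}
\end{thm}

The power of $\epsilon$ can be lowered if one admits a logarithm of the boundary.

\begin{thm}\label{thm:second}
Theorem~\ref{thm:main} remains true if the second inequality in \eqref{eq:main} is replaced by
\begin{equation}\label{eq:second}
\log\rk_A\psi\le C\,\frac{\log^2(2|\partial A|/\epsilon)}{\epsilon}\,|\partial A| .
\end{equation}
\end{thm}

In particular, for every spin chain and every cut there is a state within $\epsilon$ of the total ground state energy whose entanglement is $O(\epsilon^{-1}\log^2(2/\epsilon))$, whatever the length of the chain.

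\begin{remark}
Suppose that $H$ has a unique ground state and a gap $\gamma\le1$. With $\epsilon=\gamma/(2N)$, Theorem~\ref{thm:second} yields a vector whose squared overlap with the ground state is at least $1/2$ and for which $\log\rk_A\le CN^2\gamma^{-1}\log^2(2N/\gamma)$. For chains this is the order found in \cite{AKLV13}. Thus Theorem~\ref{thm:second} removes the gap from that bound and puts the desired energy resolution in its place. Our theorems do not prove the area law conjecture for exact gapped ground states in dimension $D\ge2$, which concerns a finer resolution than $\epsilon|\partial A|$.
\end{remark}

Since the bounds are uniform in $H$, they have a dual form in which no Hamiltonian appears. For a density matrix $\rho$ on $\HH$ let $\rho_X$ be its reduced density matrix on $X$.

\begin{coro}\label{cor:marginals}
Let $\epsilon\in(0,1]$, and let $S$ be the smaller of the two bounds on $\log\rk_A\psi$ in \eqref{eq:main} and \eqref{eq:second}. For every density matrix $\rho$ on $\HH$ there is a mixture $\sigma$ of pure states, each of Schmidt rank at most $e^S$ across $\partial A$, such that
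\[
\sum_{X\in\XX}\|\rho_X-\sigma_X\|_1\le\epsilon|\partial A| .
\]
\end{coro}

The error here is summed over the whole box. Hence, in contrast to the situation of \cite{AHL+14}, local observables on a lattice cannot certify more than an area law once an error of surface order is tolerated.

\begin{remark}
The factor $|\partial A|$ in the bound on the rank is necessary. Let $d=2$, let $A$ be half of the box, and put on each bond of $\partial A$ the projection onto the orthogonal complement of a Bell state. If $\inn{H}_\psi\le\epsilon N$, then with probability at least $1/2$ at most $2\epsilon N$ of these bonds are excited. For small $\epsilon$ this event consists of at most $2^{N/2}$ outcomes in the Bell basis, and each outcome has probability at most $2^{-N}\rk_A\psi$. So $\rk_A\psi\ge2^{N/2-1}$. By \cite{Ira10,GH10} no bound can be uniform as $\epsilon\downarrow0$. We do not determine the optimal power of $\epsilon$.
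\end{remark}

\section{Outline of the Proofs}
\label{sec:outline}

Both theorems follow from inequalities of the type
\begin{equation}\label{eq:outline}
\EE(S)\le\EE(2S)+N\eta(S/N),
\end{equation}
where $\eta$ decays like a power. Since $\EE$ vanishes for large $S$, one can sum \eqref{eq:outline} along a geometric sequence. The size of the system only determines the number of summands.

To prove \eqref{eq:outline} we take a minimizer for $\EE(2S)$ and retain one of its Schmidt components. This product vector still has an exponentially small amplitude at low energy. We then amplify that amplitude with a filter which creates at most $S$ units of entanglement. In the gapped theory the filter converges to a fixed subspace. Here there is no such subspace, and we let the energy threshold rise by $N\eta$ in each step.

The filters are built in a collar around $\partial A$ which has $r$ layers, where $r$ is proportional to $S/N$. It is constructed in Lemma~\ref{lem:levels}. A product of $\ell$ terms crosses one of the interfaces between these layers at most about $\ell/r$ times, and this gives the rank bound of Lemma~\ref{lem:words}.

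In Proposition~\ref{prop:A} the filter is a single Chebyshev polynomial of a truncated Hamiltonian. Each crossing then costs $\log(rN)$, because one has to record where and when it occurs. This is the source of the logarithm in Theorem~\ref{thm:second}. In Proposition~\ref{prop:B} we divide the collar into cells whose size depends only on $r$ and use a separate polynomial in each cell. A crossing now costs $\log r$. The resulting filter is not close to any function of $H$, since the errors of the cells accumulate. We use two operator inequalities instead, and afterwards reset the cells in which an error has occurred.

We end this section with the selection of the product vector.

\begin{lemma}\label{lem:product}
Let $\psi$ be a unit vector with $\rk_A\psi\le e^S$.
\begin{enumerate}[(a)]
\item For every operator $T$ there is a unit vector $\phi$ with $\rk_A\phi=1$ and $\|T\phi\|\ge e^{-S/2}\|T\psi\|$.
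\item For every positive definite operator $K$ and every $q\in\N$ there is a unit vector $\phi$ with $\rk_A\phi=1$ and $\inn{K}_{K^q\phi}\ge e^{-S/(2q)}\inn{K}_\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The Schmidt decomposition $\psi=\sum_ic_i\phi_i$ satisfies $\sum_i|c_i|\le e^{S/2}$. Take the $\phi_i$ for which $\|T\phi_i\|$ is largest.

(b) Choose $\phi$ by (a) with $T=K^q$. The sequence $m_j=\inn{\phi,K^j\phi}$ is logarithmically convex and $m_0=1$. Therefore
\[
\inn{K}_{K^q\phi}=\frac{m_{2q+1}}{m_{2q}}\ge m_{2q}^{1/(2q)}=\|K^q\phi\|^{1/q}\ge e^{-S/(2q)}\|K^q\psi\|^{1/q},
\]
and $\|K^q\psi\|^{1/q}\ge\inn{K}_\psi$ by Jensen's inequality.
\end{proof}

\section{Decomposition of the Hamiltonian}
\label{sec:decomp}

From now on $r\ge2$ is an integer. For a general set $A$ the layers defined by the distance to $A$ can be much larger than $\partial A$. We therefore use the level sets of a smoothed indicator function.

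\begin{lemma}\label{lem:levels}
There are a function $\lambda\colon\Lambda\to\{0,\dots,r+1\}$ and a set $Y\subset\Lambda$ with $|Y|\le CrN$ such that, with $\Sigma:=\{1\le\lambda\le r\}$, the following holds.
\begin{enumerate}[(i)]
\item On each $X\in\XX$ the values of $\lambda$ differ by at most one.
\item At most $CN$ sets $X\in\XX$ meet both $\Sigma$ and its complement.
\item $\Sigma\subset Y$, and $A\triangle B\subset Y$ whenever $\{\lambda=r+1\}\subset B\subset\{\lambda\ge1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend $1_A$ to a function $g$ on $\Z^D$ by even reflection in the hyperplanes $x_i=\frac12$ and $x_i=L_i+\frac12$. Let $\varrho=2Rr$, and let $f(x)$ be the mean of $g$ over the cube $x+[-\varrho,\varrho]^D$. Then $f$ has the same symmetries as $g$. A period cell consists of $2^D$ copies of $\Lambda$, and both functions are constant across the bonds between these copies. Summing over a period cell we obtain
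\begin{equation}\label{eq:f}
\sum_{\{x,y\}\text{ bond of }\Lambda}|f(x)-f(y)|\le N,\qquad
\sum_{x\in\Lambda}|f(x)-1_A(x)|\le\varrho N .
\end{equation}
Moreover, $|f(x)-f(y)|\le(2\varrho+1)^{-1}$ for neighbors $x,y$. Two sites of a set $X\in\XX$ are joined in $\Lambda$ by a path of length at most $R$, and each bond is used by a bounded number of these paths. Hence the oscillations of $f$ satisfy
\begin{equation}\label{eq:osc}
\osc_Xf<\frac1{4r},\qquad\sum_{X\in\XX}\osc_Xf\le CN .
\end{equation}
For $\theta\in[\frac14,\frac12]$ we set
\[
\lambda(x)=\#\Big\{j\in\{0,\dots,r\}:\ f(x)>\theta+\frac j{4r}\Big\},\qquad
Y=\Big\{|f-1_A|\ge\frac14\Big\} .
\]
By \eqref{eq:f} we have $|Y|\le4\varrho N$, and (i) follows from the first bound in \eqref{eq:osc}. If $\lambda(x)\le r$, then $f(x)\le\frac34$, and if $\lambda(x)\ge1$, then $f(x)>\frac14$. This proves (iii).

If $X$ meets both $\Sigma$ and its complement, then $\theta$ or $\theta+\frac14$ lies between $\min_Xf$ and $\max_Xf$. For uniformly distributed $\theta$ this has probability at most $8\osc_Xf$. By \eqref{eq:osc} some value of $\theta$ satisfies (ii).
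\end{proof}

We call $\lambda(x)$ the \emph{level} of $x$. Sorting the terms according to the levels on which they act, we write
\begin{equation}\label{eq:decomp}
H=H_-+H_\Sigma+H_++V,\qquad V=V_-+V_+ .
\end{equation}
Here $H_-$, $H_\Sigma$ and $H_+$ collect the terms supported in $\{\lambda=0\}$, in $\Sigma$ and in $\{\lambda=r+1\}$. The terms of $V_-$ join the levels $0$ and $1$, and those of $V_+$ join the levels $r$ and $r+1$. By Lemma~\ref{lem:levels}, $V$ has at most $CN$ terms.

We call an operator \emph{split} if it factorizes over some set $B$ with $\{\lambda=r+1\}\subset B\subset\{\lambda\ge1\}$. Examples are $e^{-uV}$, any operator acting on $\Sigma$, and any operator acting on level $0$ or on level $r+1$. Lemmas~\ref{lem:rk} and \ref{lem:levels} show that
\begin{equation}\label{eq:split}
\rk_A(T\xi)\le n\,e^{CrN}\rk_A\xi\qquad\text{if $T$ is a sum of $n$ split operators.}
\end{equation}

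For $\tau\subset\Sigma$ let $H_\tau$ be the sum of the terms supported in $\tau$. The next lemma provides the cells.

\begin{lemma}\label{lem:cells}
Let $m=r^{4D}$ and suppose that $N\ge m$. Then $\Sigma$ can be partitioned into $M\le CrN/m$ cells $\tau$ with $|\tau|\le2m$ in such a way that
\[
\Big\|H_\Sigma-\sum_\tau H_\tau\Big\|\le\frac{CN}r .
\]
\end{lemma}
\begin{proof}
Tile $\Z^D$ by cubes of side $r^4$, shifted uniformly at random. A given $X\in\XX$ meets more than one cube with probability at most $DRr^{-4}$. Since $H_\Sigma$ has at most $\kappa|\Sigma|\le CrN$ terms, there is a shift for which at most $CN/r^3$ of them meet more than one cube. The intersections of $\Sigma$ with the cubes have at most $m$ sites each. We merge them into cells with at most $2m$ sites, so that all cells except possibly one have at least $m$ sites. The cells need not be connected. Then $M\le|\Sigma|/m+1\le CrN/m$.
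\end{proof}

\section{Rank Bounds}
\label{sec:rank}

For $1\le j\le r-1$ we refer to the bipartition $\{\lambda\le j\}$, $\{\lambda>j\}$ as \emph{cut $j$}. The following lemma is a variant of the rank estimate in \cite{AKLV13}. We state it for $q$ copies of the system, which will later be $q$ time slices. A cut divides each copy in the same way.

\begin{lemma}\label{lem:words}
Let $\tau\subset\Sigma$ and $G=G_-+H_\tau+G_+$, where $G_-$ acts on $\{\lambda\le1\}$ and $G_+$ acts on $\{\lambda\ge r\}$. Let $P$ be a polynomial of degree at most $\ell$, and let $q\in\N$. Then $P(G)^{\otimes q}$ is a sum of at most
\begin{equation}\label{eq:n}
n(q,\ell,\tau):=r\,(\ell+1)^q\big(1+Cq\ell|\tau|\big)^{q\ell/(r-1)}
\end{equation}
operators, each of which factorizes over one of the cuts. If $G_\pm=0$, these operators act only on the copies of $\tau$.
\end{lemma}
\begin{proof}
We regard $G_-$, $G_+$ and the terms of $H_\tau$ as letters. Then $P(G)^{\otimes q}$ is a sum over $q$-tuples of words of length at most $\ell$, with coefficients that depend only on the lengths of the words. By Lemma~\ref{lem:levels}~(i) each letter crosses at most one cut, and $G_\pm$ cross none. So every tuple has a cut which is crossed by at most $k:=\lfloor q\ell/(r-1)\rfloor$ of its letters. We assign the tuple to the smallest such cut.

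Fix $j$ and consider the sum of the tuples assigned to $j$. Each letter either crosses cut $j$, or lies below it, or lies above it. The letters which cross a cut $j'<j$ lie below. Hence the assignment imposes no condition on which letters from above are used. Summing over them puts the same operator $W$, the sum of all letters above cut $j$, into each of their positions.

Next we expand every crossing letter $h_X$ in the matrix units of $X\cap\{\lambda>j\}$. Altogether at most $\kappa|\tau|d^{2\kappa}$ different matrix units occur. Each summand now factorizes over cut $j$. Its upper factor is a tensor product of $q$ words of length at most $\ell$, formed from $W$ and from at most $k$ matrix units in total. Such a factor is determined by the $q$ lengths and by the positions and the types of the matrix units. There are at most $(\ell+1)^q(1+Cq\ell|\tau|)^k$ possibilities. We collect the summands with equal upper factor and sum over $j$.
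\end{proof}

\begin{lemma}\label{lem:slices}
Let $\Sigma$ be partitioned into cells $\tau$, let $P_\tau$ be polynomials of degree at most $\ell_\tau$, and put $Z=\prod_\tau P_\tau(H_\tau)$. Suppose that each of $U_0,\dots,U_q$ is the product of an operator on $\{\lambda\le1\}$ and an operator on $\{\lambda\ge r\}$. Then $U_0ZU_1Z\cdots ZU_q$ is a sum of at most $\prod_\tau n(q,\ell_\tau,\tau)$ split operators.
\end{lemma}
\begin{proof}
For operators $Z_{i,\tau}$ acting on $\tau$, the expression
\[
U_0\Big(\prod_\tau Z_{1,\tau}\Big)U_1\cdots\Big(\prod_\tau Z_{q,\tau}\Big)U_q
\]
is linear in each $Z_{i,\tau}$. It thus defines a linear map $\Phi$ on the tensor product of the corresponding operator algebras, and the operator in the lemma is $\Phi(\bigotimes_\tau P_\tau(H_\tau)^{\otimes q})$. We insert for each cell the sum from Lemma~\ref{lem:words}.

In each of the resulting summands, the operator for the cell $\tau$ factorizes over some cut $j_\tau$. Let
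\[
B=\{\lambda=r+1\}\cup\bigcup_\tau\{x\in\tau:\lambda(x)>j_\tau\} .
\]
Since $1\le j_\tau\le r-1$, this set contains $\{\lambda\ge r\}$ and is disjoint from $\{\lambda\le1\}$. So all $U_i$ factorize over $B$. The multiplications in $\Phi$ can therefore be carried out separately on $B$ and on its complement, and the image of the summand factorizes over $B$.
\end{proof}

\section{Energy Bounds}
\label{sec:energy}

In this section we prove the two versions of \eqref{eq:outline}. We shall use twice that if a mixture of vectors has a certain energy, then one of these vectors has at most this energy.

For the first version we truncate the Hamiltonians outside of the collar. Let $E_\pm$ be the smallest eigenvalue of $H_\pm$, and define
\begin{equation}\label{eq:trunc}
H'_\pm=\min(H_\pm,E_\pm+rN),\qquad H'=H'_-+H_\Sigma+H'_++V .
\end{equation}
Then $H'\le H$. The next lemma is a converse to this inequality, valid after a modification of the state.

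\begin{lemma}\label{lem:repair}
For every $\xi\neq0$ there is a $\xi'\neq0$ with
\[
\inn{H}_{\xi'}\le\inn{H'}_\xi+\frac{CN}r,\qquad\rk_A\xi'\le e^{CrN}\rk_A\xi .
\]
\end{lemma}
\begin{proof}
Let $\|\xi\|=1$, let $\Pi$ be the spectral projection of $H_-$ for the eigenvalues below $E_-+rN$, and put $p=\|(1-\Pi)\xi\|^2$. We measure $\Pi$, and if the outcome is $0$ we replace the state of level $0$ by a ground state of $H_-$. All Kraus operators of this channel act on level $0$.

The expectation of $H_-$ in the new state equals $\inn{H'_-}_\xi-rNp$. The expectations of $H_\Sigma$ and $H'_+$ do not change. The expectation of $V$ changes by at most
\[
\big|\inn{\Pi\xi,V\Pi\xi}-\inn{\xi,V\xi}\big|+p\|V\|\le3\|V\|\sqrt p .
\]
Since $3\|V\|\sqrt p-rNp\le3\|V\|^2/(rN)\le CN/r$, one of the vectors in the resulting mixture has an expectation of $H_-+H_\Sigma+H'_++V$ which is at most $\inn{H'}_\xi+CN/r$. To this vector we apply the same argument on level $r+1$. The bound on the rank follows from \eqref{eq:split}.
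\end{proof}

\begin{prop}\label{prop:A}
There is a constant $C_0=C_0(D,d,R)$ such that for all integers $r\ge2$ and all $S\ge0$,
\[
\EE(C_0rN)\le\EE(S)+C\,\frac{N\log^2(rN)}r\Big(1+\frac S{rN}\Big)^2 .
\]
\end{prop}
\begin{proof}
At most $\kappa|\Sigma|$ terms meet $\Sigma$. Hence there is a number $w=CrN$ which bounds both the diameter of the spectrum of $H'$ and, by Lemma~\ref{lem:E}, the number $\EE(0)$. We set
\[
\ell=\Big\lceil\frac{r^2N}{\log(rN)}\Big\rceil,\qquad y=\frac{S+2+\log\ell}\ell,\qquad\delta=wy^2 .
\]
Then
\[
\delta\le C\,\frac{N\log^2(rN)}r\Big(1+\frac S{rN}\Big)^2 ,
\]
so it suffices to prove that $\EE(C_0rN)\le\EE(S)+2\delta+CN/r$. If $y>1$ this holds because $\delta\ge\EE(0)$. So we assume $y\le1$.

Let $\psi$ be a minimizer for $\EE(S)$. With the Chebyshev polynomial $T_\ell$ we define
\[
a=E+\EE(S)+\delta,\qquad P(x)=T_\ell\Big(1+\frac{2(a-x)}w\Big) .
\]
We have $\inn{H'}_\psi\le a-\delta$. In particular the spectrum of $H'$ lies below $a+w$, and $|P|\le1$ on $[a,a+w]$. The function $F$ which equals $P-1$ on $(-\infty,a]$ and vanishes on $[a,\infty)$ is convex and nonincreasing, and $F\le|P|$. By Jensen's inequality and Lemma~\ref{lem:cheb},
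\[
\|P(H')\psi\|\ge\inn{F(H')}_\psi\ge F(a-\delta)\ge\tfrac12e^{\ell y}-1=\tfrac12\ell e^{S+2}-1\ge\frac{e^{S/2}}y ,
\]
where we used $1/y\le\ell$ in the last step. Lemma~\ref{lem:product}~(a) gives a unit vector $\phi$ with $\rk_A\phi=1$ such that $\xi=P(H')\phi$ has norm at least $1/y$. The spectral component of $\xi$ above $a$ has norm at most one. Therefore
\[
\inn{H'}_\xi\le a+\frac w{\|\xi\|^2}\le a+\delta=E+\EE(S)+2\delta .
\]

To bound the rank we apply Lemma~\ref{lem:words} with $q=1$, $\tau=\Sigma$ and $G_\pm=H'_\pm+V_\pm$. By the choice of $\ell$,
\[
\log n(1,\ell,\Sigma)\le C\Big(1+\frac\ell r\Big)\log(rN)\le CrN .
\]
Thus \eqref{eq:split} gives $\rk_A\xi\le e^{CrN}$, with a constant which does not depend on $S$. The vector $\xi'$ from Lemma~\ref{lem:repair} is the required trial state.
\end{proof}

The second version has no logarithm of $N$.

\begin{prop}\label{prop:B}
There is a constant $C_0=C_0(D,d,R)$ such that for all integers $r\ge4\kappa^2$ with $r^{4D}\le N$ and all $S\ge0$,
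\[
\EE(C_0rN)\le\EE(S)+C\,\frac{N\log r}{\sqrt r}\Big(1+\frac S{rN}\Big) .
\]
\end{prop}
\begin{proof}
We use the cells of Lemma~\ref{lem:cells} and the parameters
\[
m=r^{4D},\qquad s=\frac1r,\qquad q=\Big\lceil\frac{r^{5/2}}{\log r}\Big\rceil .
\]
Note that $Mm\le CrN$ and $M\le CN/r^3$. Let $E_\tau$ be the smallest eigenvalue of $H_\tau$, and let $v_\tau$ be the number of terms of $V$ which meet $\tau$. Then $v_\tau\le2\kappa m$ and $\sum_\tau v_\tau\le CN$. For a set $J$ of cells we define
\[
G_J=H_-+H_++\sum_{\tau\notin J}H_\tau+\sum_{\tau\in J}E_\tau,\qquad
K_J=e^{-sV/2}e^{-sG_J}e^{-sV/2} .
\]
By Lemma~\ref{lem:cells},
\begin{equation}\label{eq:walls}
\|H-G_\emptyset-V\|\le CN/r .
\end{equation}

\medskip\noindent\underline{Step 1:} There is an operator $K$ such that, with $\mu_\tau=1+2sv_\tau$,
\begin{equation}\label{eq:sandwich}
K_\emptyset\le K\le\sum_J\exp\Big(-\sum_{\tau\in J}\mu_\tau\Big)K_J ,
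\end{equation}
and such that $K^q$ is a sum of at most $e^{CrN}$ split operators.

\medskip
The spectrum of $s(H_\tau-E_\tau)$ lies in $[0,b]$, where $b=4\kappa ms\ge1$, and we have $1\le\mu_\tau\le2b$. By Lemma~\ref{lem:exp} there is a polynomial $P_\tau$ of degree $\ell_\tau\le C\sqrt{b\mu_\tau}$ with
\[
e^{-sH_\tau}\le P_\tau(H_\tau)\le e^{-sH_\tau}+e^{-\mu_\tau}e^{-sE_\tau} .
\]
We define
\[
K=e^{-sV/2}\,e^{-s(H_-+H_+)}\prod_\tau P_\tau(H_\tau)\;e^{-sV/2} .
\]
The factors between the two exponentials of $V$ are positive and commute with each other. So the inequalities for the individual cells can be multiplied, which gives \eqref{eq:sandwich}.

We have $\sum_\tau\mu_\tau\le M+CsN\le CsN$ and $bM\le CsrN$. By the Cauchy--Schwarz inequality,
\[
\sum_\tau\ell_\tau\le C\Big(bM\sum_\tau\mu_\tau\Big)^{1/2}\le CsN\sqrt r=\frac{CN}{\sqrt r} .
\]
The numbers $q$, $\ell_\tau$ and $|\tau|$ are all bounded by $Cr^{4D}$. Hence \eqref{eq:n} yields
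\[
\sum_\tau\log n(q,\ell_\tau,\tau)\le Cq\log r\sum_\tau\Big(1+\frac{\ell_\tau}r\Big)\le Cr^{5/2}\Big(\frac N{r^3}+\frac N{r^{3/2}}\Big)\le CrN .
\]
The claim about $K^q$ now follows from Lemma~\ref{lem:slices}.

\medskip\noindent\underline{Step 2:} There is a unit vector $\xi$ with $\rk_A\xi\le e^{CrN}$ and
\begin{equation}\label{eq:step2}
-\frac1s\log\inn{K}_\xi\le E+\EE(S)+\frac{CN}r+\frac S{2qs} .
\end{equation}

\medskip
Let $\psi$ be a minimizer for $\EE(S)$. The lower bound in \eqref{eq:sandwich}, Lemma~\ref{lem:trotter}~(a), Jensen's inequality and \eqref{eq:walls} give
\[
\inn{K}_\psi\ge e^{-Cs^2N}\inn{e^{-s(G_\emptyset+V)}}_\psi\ge\exp\Big(-s\Big(E+\EE(S)+\frac{CN}r\Big)\Big) .
\]
We take $\phi$ from Lemma~\ref{lem:product}~(b) and let $\xi$ be the normalization of $K^q\phi$. Then \eqref{eq:step2} holds, and the bound on the rank follows from Step~1 and \eqref{eq:split}.

\medskip\noindent\underline{Step 3:} There is a vector $\xi'\neq0$ with $\rk_A\xi'\le e^{CrN}$ and
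\begin{equation}\label{eq:step3}
\inn{H}_{\xi'}\le-\frac1s\log\inn{K}_\xi+\frac{CN}r .
\end{equation}

\medskip
The sum in \eqref{eq:sandwich} has $2^M$ terms. So there is a set $J$ with
\[
\inn{K_J}_\xi\ge2^{-M}\exp\Big(\sum_{\tau\in J}\mu_\tau\Big)\inn{K}_\xi .
\]
We apply Lemma~\ref{lem:trotter}~(b) with $G=G_J$. Since $M/s\le CN/r$ and $\mu_\tau/s\ge2v_\tau$, it provides a vector $\zeta=e^{-uG_J}e^{-uV}\xi$ with
\begin{equation}\label{eq:zeta}
\inn{G_J+V}_\zeta\le-\frac1s\log\inn{K}_\xi+\frac{CN}r-2\sum_{\tau\in J}v_\tau .
\end{equation}
Now we replace the state of each cell $\tau\in J$ by a ground state of $H_\tau$. This leaves the reduced state of all other sites unchanged. The expectation of $G_\emptyset$ in the new state therefore equals $\inn{G_J}_\zeta$. The expectation of $V$ grows by at most $2\sum_{\tau\in J}v_\tau$, which is compensated by the last term in \eqref{eq:zeta}.

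The new state is a mixture of vectors $T\zeta$ with operators $T$ acting on $\Sigma$. By \eqref{eq:walls} one of these vectors satisfies \eqref{eq:step3}. The operators $T$, $e^{-uG_J}$ and $e^{-uV}$ are split, so three applications of \eqref{eq:split} bound its rank.

\medskip
The constant in the rank bound of Step~3 does not depend on $S$, and we call it $C_0$. The proposition follows from \eqref{eq:step2} and \eqref{eq:step3}, because $S/(qs)\le Sr^{-3/2}\log r$.
\end{proof}

\section{Iteration Argument}
\label{sec:iteration}

It remains to sum the estimates of the previous section. Since $\EE$ is nonincreasing, we may assume that Propositions~\ref{prop:A} and \ref{prop:B} hold with the same constant $C_0$.

\begin{thm}\label{thm:decay}
Let $\EE_k=\EE(C_02^kN)$. For all integers $k$ with $2^k\ge4\kappa^2$,
\[
\EE_k\le CN\,2^{-k}(k+\log N)^2\qquad\text{and}\qquad\EE_k\le CN\,k\,2^{-k/2} .
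\]
\end{thm}
\begin{proof}
Let $j\ge k$, and put $r=2^j$ and $S=2C_0rN$. Proposition~\ref{prop:A} gives
\begin{equation}\label{eq:recA}
\EE_j-\EE_{j+1}\le CN\,2^{-j}(j+\log N)^2 .
\end{equation}
We claim that also
\begin{equation}\label{eq:recB}
\EE_j-\EE_{j+1}\le CN\,j\,2^{-j/2} .
\end{equation}
If $r^{4D}\le N$, this is Proposition~\ref{prop:B}. Otherwise $\log N\le4Dj$, and \eqref{eq:recB} follows from \eqref{eq:recA}. By Lemma~\ref{lem:E} we have $\EE_j=0$ for large $j$. Summing \eqref{eq:recA} and \eqref{eq:recB} over $j\ge k$ proves the two bounds.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:second}]
Let $\Gamma\ge16\kappa^2$ be a constant, and let $k$ be the smallest integer with $2^k\ge\Gamma\epsilon^{-2}\log^2(2/\epsilon)$. Then $2^k\ge4\kappa^2$ and $k\le C\log\Gamma\,\log(2/\epsilon)$. The second bound of Theorem~\ref{thm:decay} gives
\[
\EE_k\le C\,\frac{\log\Gamma}{\sqrt\Gamma}\,\epsilon N .
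\]
For $\Gamma$ large enough, depending only on $D$, $d$ and $R$, this is at most $\epsilon N$. A minimizer for $\EE_k$ then satisfies \eqref{eq:main}.

For Theorem~\ref{thm:second} we take the smallest $k$ with $2^k\ge\Gamma\epsilon^{-1}\log^2(2N/\epsilon)$. Then $k+\log N\le C\log\Gamma\,\log(2N/\epsilon)$, and the first bound of Theorem~\ref{thm:decay} gives $\EE_k\le C\Gamma^{-1}(\log\Gamma)^2\epsilon N$. We conclude in the same way.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:marginals}]
Let $\mathcal K$ be the convex hull of the pure states with $\rk_A\le e^S$, and let $\mathcal L$ be the set of all families $(h_X)$ as in \eqref{eq:H}. Both sets are compact and convex. By the duality between the trace norm and the operator norm,
\[
\sum_{X\in\XX}\|\rho_X-\sigma_X\|_1=\max_{\mathcal L}\tr\big(H(\sigma-\rho)\big) .
\]
The function under the maximum is affine in $\sigma$ and linear in $(h_X)$. By von Neumann's minimax theorem we may therefore interchange this maximum with the minimum over $\sigma\in\mathcal K$. For each fixed $H$, Theorems~\ref{thm:main} and \ref{thm:second} give
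\[
\min_{\sigma\in\mathcal K}\tr(H\sigma)\le E+\epsilon N\le\tr(H\rho)+\epsilon N ,
\]
and the corollary follows.
\end{proof}

Conversely, the corollary applied to a ground state gives back both theorems.

\appendix

\section{Commutator Estimates}

Here we prove the two facts about the product formula which are used in Proposition~\ref{prop:B}. We write $\ad_GT=[G,T]$.

\begin{lemma}\label{lem:comm}
If $G_1,\dots,G_k$ are local Hamiltonians and $h_X$ is a term, then
\[
\|\ad_{G_k}\cdots\ad_{G_1}h_X\|\le(2\kappa^2)^k\,k! .
\]
\end{lemma}
\begin{proof}
After $j-1$ commutators we have a sum of operators, each supported on at most $j\kappa$ sites. Each of them fails to commute with at most $j\kappa^2$ terms of $G_j$. So the $j$-th commutator multiplies the sum of the norms by at most $2j\kappa^2$.
\end{proof}

\begin{lemma}\label{lem:trotter}
Let $G$ and $V$ be sums of two disjoint families of terms of a local Hamiltonian, where a constant may be added to $G$ and where $V$ has at most $CN$ terms. Let $0<s\le(4\kappa^2)^{-1}$ and $K=e^{-sV/2}e^{-sG}e^{-sV/2}$.
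\begin{enumerate}[(a)]
\item $K\ge e^{-Cs^2N}e^{-s(G+V)}$.
\item For every unit vector $\xi$ there is a $u\in[0,s/2]$ such that $\xi_u=e^{-uG}e^{-uV}\xi$ satisfies
\[
\inn{G+V}_{\xi_u}\le-\frac1s\log\inn{K}_\xi+CsN .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F=G+V$ and $0\le u\le s/2$, so that $4\kappa^2u\le\frac12$. Expanding in commutators and using Lemma~\ref{lem:comm}, we find
\begin{equation}\label{eq:conj1}
\|e^{-uG}Ve^{uG}-V\|\le CN\sum_{k\ge1}(2\kappa^2u)^k\le CuN .
\end{equation}
Since $\ad_VG=-\ad_GV$, the same lemma shows that $Q(u)=e^{-uF}(e^{uV}Ge^{-uV}-G)e^{uF}$ satisfies
\begin{equation}\label{eq:conj2}
\|Q(u)\|\le CN\sum_{j\ge0,\ k\ge1}\frac{(j+k)!}{j!\,k!}(2\kappa^2u)^{j+k}\le CN\sum_{n\ge1}(4\kappa^2u)^n\le CuN .
\end{equation}

(a) The operator $U(u)=e^{-uF}e^{uV}e^{uG}$ solves $U'=QU$ with $U(0)=1$. By \eqref{eq:conj2} we have $\|U(s/2)\|\le e^{Cs^2N}$. Hence, for every $\xi$,
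\[
\|e^{-sF/2}\xi\|=\|U(s/2)\,e^{-sG/2}e^{-sV/2}\xi\|\le e^{Cs^2N}\|e^{-sG/2}e^{-sV/2}\xi\| .
\]
Squaring gives the claim.

(b) We have $\partial_u\xi_u=-(G+e^{-uG}Ve^{uG})\xi_u$. Thus \eqref{eq:conj1} implies
\[
\partial_u\log\|\xi_u\|^2\le-2\inn{F}_{\xi_u}+CsN .
\]
Since $\|\xi_0\|=1$ and $\|\xi_{s/2}\|^2=\inn{K}_\xi$, the claim follows from the mean value theorem.
\end{proof}

\section{Some Statements about Polynomials}

Let $T_\ell$ be the Chebyshev polynomial, defined by $T_\ell(\cos\theta)=\cos\ell\theta$. It is bounded by one on $[-1,1]$, and it is convex and nondecreasing on $[1,\infty)$.

\begin{lemma}\label{lem:cheb}
For $0\le y\le1$ we have $T_\ell(1+2y^2)\ge\frac12e^{\ell y}$.
\end{lemma}
\begin{proof}
For $x\ge1$ one has $T_\ell(x)\ge\frac12(x+\sqrt{x^2-1})^\ell$. At $x=1+2y^2$ the expression in parentheses is at least $1+2y\ge e^y$.
\end{proof}

The last lemma is a one-sided version of a known approximation of the exponential function, see \cite{SV14}.

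\begin{lemma}\label{lem:exp}
Let $b>0$ and $\mu\ge1$. There is a real polynomial $P$ of degree at most $3\sqrt{\mu(b+\mu)}$ such that
\[
e^{-x}\le P(x)\le e^{-x}+e^{-\mu},\qquad0\le x\le b .
\]
\end{lemma}
\begin{proof}
Let $Z$ be the difference of two independent Poisson variables of mean $b/4$. Then $\mathbb E\cos(\theta Z)=e^{b(\cos\theta-1)/2}$, which means that
\[
e^{-x}=\mathbb E\,T_{|Z|}(1-2x/b),\qquad0\le x\le b .
\]
Let $L=3\sqrt{\mu(b+\mu)}$. We obtain $P$ by replacing $T_{|Z|}$ with $1$ on the event $|Z|>L$. Then $0\le P(x)-e^{-x}\le2\,\mathbb P(|Z|>L)$ on $[0,b]$. For $0\le u\le1$ we have $\mathbb E\,e^{\pm uZ}=e^{b(\cosh u-1)/2}\le e^{bu^2/2}$. With $u=\sqrt{\mu/(b+\mu)}$, Markov's inequality gives
\[
2\,\mathbb P(|Z|>L)\le4e^{\mu/2-3\mu}\le e^{-\mu} .\qedhere
\]
\end{proof}

\end{document}
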